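# Sharp second-order theory for the Studentized trimmed mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gribkova and Helmers proved a one-term Edgeworth expansion for the Studentized trimmed mean, and an empirical version of it. Both have error $O(n^{-3/4}\log^{5/4}n)$ when the density is positive and Lipschitz near the trimming quantiles. Under a weaker hypothesis we show that the error of the expansion is $O(n^{-1})$, and that this order is sharp. We give necessary and sufficient conditions for such an expansion to exist. We also find the minimax rate for estimating the distribution of the statistic, which is $n^{-5/6}$ in the Lipschitz case, and construct confidence bounds whose coverage error is nevertheless $O(n^{-1})$.

## 1. Setting and known results

Fix $0<\alpha<\beta<1$, and put $\nu_1=\alpha$, $\nu_2=\beta$, $p=\beta-\alpha$. Let $F$ have quantile function $Q$, and let $X_i=Q(U_i)$, $i\le n$, with $U_i$ independent and uniform on $(0,1)$. Put $\xi_j=Q(\nu_j)$. We assume throughout that

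$$Q\text{ is continuous at }\alpha\text{ and }\beta,\qquad \xi_1<\xi_2. \tag{A}$$

This continuity is Stigler's necessary and sufficient condition for asymptotic normality of the trimmed mean [14].

Let $Y$ have the law of $Q(U)$ with $U$ uniform on $(\alpha,\beta)$, and let $\mu=EY$. Let $W_i=\max(\xi_1,\min(X_i,\xi_2))$ have mean $\mu_W$, variance $\sigma^2$ and skewness $\gamma$. Put $k=\lfloor\alpha n\rfloor+1$ and $m=\lfloor\beta n\rfloor$. Let $S_n^2$ be the variance, with divisor $n$, of the Winsorized sample $\max(X_{k:n},\min(X_i,X_{m:n}))$. We study

$$T_n=\frac1{m-k+1}\sum_{i=k}^mX_{i:n},\qquad t_n=\frac{p\sqrt n\,(T_n-\mu)}{S_n},\qquad F_n(x)=P(t_n\le x),$$

with $t_n=0$ if $S_n=0$. The supremum norm is $\|\cdot\|$, and $G$ is a standard normal variable with distribution function $\Phi$ and density $\phi$.

Let $\theta_j$ be the fractional part of $n\nu_j$, and define

$$\rho_1=\frac{\alpha(\mu_W-\xi_1)}{\sigma},\qquad \rho_2=\frac{(1-\beta)(\xi_2-\mu_W)}{\sigma},\qquad \tau_j^2=\nu_j(1-\nu_j)-\rho_j^2,$$

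$$e_n=\{\theta_1(\xi_1-\mu)-\theta_2(\xi_2-\mu)\}/\sigma .$$

Then $\rho_j=\operatorname{Cov}(1\{U_1>\nu_j\},W_1)/\sigma>0$. By (A), $Y$ is nondegenerate, so the Cauchy–Schwarz inequality is strict and $\tau_j>0$. When $q_j=Q'(\nu_j)/\sigma$ exists for $j=1,2$, put $H_n=\Phi+n^{-1/2}\phi P_n$, where

$$P_n(x)=\frac\gamma6(2x^2+1)+\frac{q_1}2(\tau_1^2-\rho_1^2x^2)-\frac{q_2}2(\tau_2^2-\rho_2^2x^2)-e_n. \tag{1}$$

This is formula (2.16) of [3], rearranged.

**Known results.** Bjerve [1] and Helmers [9] obtained expansions without Studentization. For $t_n$, Hall and Padmanabhan [7] proved that an expansion exists but did not write down its first term (see the account in [3]). Gribkova and Helmers [3] found (1). Assuming a positive Lipschitz density near $\xi_1$ and $\xi_2$, they proved

$$\|F_n-H_n\|=O(n^{-3/4}\log^{5/4}n),$$

and the same rate for an empirical version of $H_n$. In [4, 5] they treated Hölder densities, the $M$ out of $N$ bootstrap, and vanishing trimming fractions. The general bounds of [5] still require a positive density near the quantiles, and still contain the term $n^{-3/4}\log^{5/4}n$. These are the best results I know of.

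General theorems on symmetric statistics do not settle the problem. The hypotheses of [13] fail for the trimmed mean [3, Lemma A.2], and the recent optimal bounds of [10] concern statistics of fixed Hoeffding order.

## 2. New results

Fix $0<h_0<\frac12\min(\alpha,p,1-\beta)$. Put $\Delta_j(h)=\{Q(\nu_j+h)-\xi_j\}/\sigma$ for $|h|\le h_0$, and $\Delta_j(h)=\Delta_j(\pm h_0)$ for $\pm h>h_0$. Let

$$\Psi_j(h)=\int_0^h\Delta_j(u)\,du,\qquad \omega(h)=\max_j\sup_{|u|\le h}|\Delta_j(u)|.$$

For $0<s\le1$ and $L\ge1$, let $\mathcal F(s,L)$ be the class of $F$ such that, for $j=1,2$,

$$|\Delta_j(h)-q_jh|\le L|h|^{1+s}\quad(|h|\le h_0),\qquad L^{-1}\le q_j\le L. \tag{2}$$

This is a pointwise condition, and it allows purely discrete $F$. Every $F$ with a positive $s$-Hölder density near $\xi_1,\xi_2$ lies in some $\mathcal F(s,L)$. In particular, $s=1$ covers the hypotheses of [3].

**Theorem 1 (sharp remainder).**

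(a) Uniformly over $\mathcal F(s,L)$, $\ \|F_n-H_n\|=O(n^{-(1+s)/2})$.

(b) For each $s\in(0,1]$ there is an $F$ with a positive $s$-Hölder density on an interval for which $\liminf n^{(1+s)/2}\|F_n-H_n\|>0$.

The next theorem is a second-order counterpart of Stigler's theorem. Consider three properties:

- **(BE)** $\|F_n-\Phi\|=O(n^{-1/2})$.
- **(E)** $\|F_n-\Phi-n^{-1/2}\phi\,(P-e_n)\|=o(n^{-1/2})$ for some continuous function $P$ not depending on $n$.
- **(PE)** Property (E) holds with a polynomial $P$.

Call $F$ *balanced* if $\rho_1/\tau_1=\rho_2/\tau_2$.

**Theorem 2 (necessary and sufficient conditions).**

(i) If $\omega(h)=O(h)$, then (BE) holds.

(ii) If $Y$ is nonlattice and $Q$ has finite left and right derivatives at $\alpha$ and $\beta$, then (E) holds.

(iii) If $Y$ is nonlattice and $Q$ is differentiable at $\alpha$ and $\beta$, then (PE) holds, and $\|F_n-H_n\|=o(n^{-1/2})$.

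(iv) If $F$ is not balanced, the converses of (i), (ii) and (iii) all hold.

(v) Let $F$ be balanced and $\omega(h)=O(h)$. Then (E) holds if and only if $Y$ is nonlattice and $h^{-2}\{\Psi_1(\rho_1h)-\Psi_2(\rho_2h)\}$ has both one-sided limits at $0$. Property (PE) holds if and only if, in addition, these limits agree.

In (iii), $Y$ is automatically nonlattice if $q_1+q_2>0$. The balanced case really is different: by (v), identical corners of $Q$ at $\alpha$ and $\beta$ cancel when $\rho_1=\rho_2$ and $\tau_1=\tau_2$. I do not characterize the balanced distributions with $\omega(h)\ne O(h)$.

For the empirical expansion we use spacing estimators of the Siddiqui–Bloch–Gastwirth type [2], built from the trimmed-off observations:

$$\hat q_1=\frac{n(X_{k:n}-X_{k-l:n})}{lS_n},\qquad \hat q_2=\frac{n(X_{m+l:n}-X_{m:n})}{lS_n}.$$

Define $\hat P_n$ from (1) as follows. Replace $q_j$ by $\hat q_j$, replace $\xi_1,\xi_2,\mu$ by $X_{k:n},X_{m:n},T_n$, and replace $\mu_W,\sigma,\gamma$ by their values for the Winsorized sample. Put $\hat H_n=\Phi+n^{-1/2}\phi\hat P_n$.

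**Theorem 3 (minimax rate).** Let $d=\max(2,2s+1)$.

(a) With $l=\lceil n^{1-1/d}\rceil$, we have $\|\hat H_n-F_n\|=O_P(n^{-1/2-s/d})$ uniformly over $\mathcal F(s,L)$.

(b) For all sufficiently large $L$,

$$\liminf_{n\to\infty}\ \inf_{\hat F}\ \sup_{F\in\mathcal F(s,L)}P\big(\|\hat F-F_n\|\ge n^{-1/2-s/d}\big)>0 .$$

The infimum is over all estimators, so it includes every form of the bootstrap.

For $s=1$ the rate is $n^{-5/6}$. Coverage probabilities can be more accurate than this.

**Theorem 4 (coverage).** Take $l=\lceil\sqrt n\rceil$, which does not depend on $s$. For each fixed $z$, uniformly over $\mathcal F(s,L)$,

$$P\Big(\mu\ge T_n-\frac{S_n}{p\sqrt n}\big\{z-n^{-1/2}\hat P_n(z)\big\}\Big)=\Phi(z)+O(n^{-(1+s)/2}).$$

These results rest on an expansion that needs no derivatives. For a pair $\psi=(\psi_1,\psi_2)$ of functions of polynomial growth, put

$$M[\psi](x)=E\psi_1(\rho_1x+\tau_1G)-E\psi_2(\rho_2x+\tau_2G),\qquad J[\psi](x)=M[\psi](x)-xM[\psi]'(x).$$

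Let $\psi_n=(\psi_{1,n},\psi_{2,n})$, where $\psi_{j,n}(z)=n\Psi_j(z/\sqrt n)$, and set

$$H_n^*(x)=\Phi(x)+\frac{\phi(x)}{\sqrt n}\Big\{\frac\gamma6(2x^2+1)+J[\psi_n](x)-e_n\Big\},\qquad \Omega_n=\int_0^\infty\omega(z/\sqrt n)^2e^{-z}\,dz.$$

**Theorem 5 (general expansion).** For $n\ge n_0$ we have $\|F_n-H_n^*\|\le C(\Omega_n+\varepsilon_n)$, where one may take:

(a) $\varepsilon_n=n^{-1/2}$, under (A) alone;

(b) $\varepsilon_n=o(n^{-1/2})$, if $Y$ is nonlattice;

(c) $\varepsilon_n=n^{-1}$, if $\limsup_{|t|\to\infty}|Ee^{itY}|<1$;

(d) $\varepsilon_n=n^{-(1+s)/2}$, if $\omega(h)\le2Lh$ and (2) holds for at least one $j$.

In (d), $C$ and $n_0$ depend only on $\alpha,\beta,h_0,s,L$.

The proof conditions on the two boundary order statistics, as Bjerve [1] did. This avoids the Bahadur remainder that limits [3, 5]. We linearize the Studentization separately for each $x$, as in [3, 13].

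Everything is affine invariant, so in the proofs we take $\mu_W=0$ and $\sigma=1$, except in explicit examples. Then $|\xi_j|\le C(\alpha,\beta)$. The sample size is always assumed large.

## 3. A nonuniform expansion for perturbed sums

Write $\Phi_v(y)=\Phi(y/v)$ and $\phi_v=\Phi_v'$. We use two inequalities of Esseen [12, Chapters III and V]. Let $\Pi$ be a finite measure with Fourier transform $\hat\Pi$, and let $h>0$.

- Every interval $I$ of length $h$ satisfies $\Pi(I)\le Ch\int_{|t|\le1/h}|\hat\Pi(t)|\,dt$.
- If a signed measure $\Pi'$ has the same total mass as $\Pi$ and a density $g$, then their distribution functions differ by at most $C\int_{|t|\le1/h}|\hat\Pi-\hat\Pi'|\,|t|^{-1}dt+Ch\|g\|$.

**Lemma 6.** For each $K\ge1$ there are $t_0\in(0,1)$, $r_0$ and $C$ with the following property. Let $r\ge r_0$, and let $\mathbf V_1,\dots,\mathbf V_r$ be i.i.d. centred vectors in $\mathbb R^3$ with $\|\mathbf V_i\|_1\le K$. Let $\|w\|_\infty\le K$, and put

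$$V=\langle w,\mathbf V_1\rangle,\qquad \mathbf Z=r^{-1/2}\sum_i\mathbf V_i,\qquad Z=\langle w,\mathbf Z\rangle,\qquad N=1+\|\mathbf Z\|_1 .$$

Suppose that $v^2=EV^2\ge1/K$ and that, for some $B\in[t_0,\sqrt r]$,

$$|Ee^{itV}|\le1-r^{-1/3}\qquad(t_0<|t|\le B). \tag{3}$$

Let $\Lambda$ be any random variable with $|\Lambda|\le\lambda N^2$, where $\lambda\le r^{-3/4}$. Put $\kappa=EV^3$ and $\mathcal E=\Phi_v-\kappa\Phi_v'''/(6\sqrt r)$. Then, for all $y$,

$$|P(Z+\Lambda\le y)-\mathcal E(y)|\le Ce^{-|y|}\Big(\lambda+\frac1{B\sqrt r}\Big).$$

*Proof.* Put $h=1/(B\sqrt r)\ge1/r$. For $\|b\|_\infty\le4K$, define the tilted measure $\Pi_b(I)=E[e^{\langle b,\mathbf Z\rangle};Z\in I]$. Its transform is

$$\hat\Pi_b(t)=\big(E\exp\{r^{-1/2}\langle b+itw,\mathbf V_1\rangle\}\big)^r.$$

The cumulant generating function of $\mathbf V_1$ is analytic and bounded on a complex neighbourhood of $0$ depending only on $K$. Hence, for small $t_0$ and $|t|\le t_0\sqrt r$,

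$$\log\hat\Pi_b(t)=-v^2t^2/2+O(1+|t|+|t|^3/\sqrt r),$$

so $|\hat\Pi_b(t)|\le Ce^{-ct^2}$ there. For $t_0\sqrt r<|t|\le1/h$, (3) gives $|\hat\Pi_b(t)|\le(1-r^{-1/3}+Cr^{-1/2})^r\le r^{-3}$. Esseen's first inequality yields

$$\Pi_b(I)\le C(|I|+h)\quad\text{for every interval }I. \tag{4}$$

*The case $\Lambda=0$.* Let $z=a+it$ with $|a|\le2$ and $|t|\le t_0\sqrt r$. Then $\log Ee^{zZ}=v^2z^2/2+\kappa z^3/(6\sqrt r)+O(|z|^4/r)$. After decreasing $t_0$, this gives

$$\Big|Ee^{zZ}-e^{v^2z^2/2}\Big(1+\frac{\kappa z^3}{6\sqrt r}\Big)\Big|\le Cr^{-1}e^{-ct^2}.$$

The subtracted term is $\int e^{zu}d\mathcal E(u)$. By Cauchy's estimate, the difference also has derivative $O(1/r)$ when $a=\pm1$ and $|t|\le1$.

Multiply the signed measure $e^{\pm u}d\mathcal E(u)$ by the factor $1+O(1/r)$ that gives it the same mass as $\Pi_{\pm w}$. The two transforms then differ by $O(r^{-1}|t|e^{-ct^2})$ for $|t|\le t_0\sqrt r$, and by $O(r^{-3})$ on the rest of $|t|\le 1/h$. By Esseen's second inequality, $\Pi_{\pm w}$ and $e^{\pm u}d\mathcal E(u)$ differ by $O(h)$ on every interval.

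Integrate $e^{\mp u}$ by parts against their difference. Use the upper sign and $(y,\infty)$ if $y\ge0$, and the lower sign and $(-\infty,y]$ if $y<0$. This gives $|P(Z\le y)-\mathcal E(y)|\le Che^{-|y|}$.

*The perturbation.* The events $\{Z+\Lambda\le y\}$ and $\{Z\le y\}$ differ only where $|Z-y|\le\lambda N^2$. Note that $\lambda N\le1$ for $r\ge r_0$. If also $j\le N<j+1$, then $|Z-y|\le4\lambda j^2$ and $|y|\le3Kj$. Since

$$e^{4K\|\mathbf Z\|_1}\le\sum_{b\in\{\pm4K\}^3}e^{\langle b,\mathbf Z\rangle},$$

inequality (4) bounds the probability that the events differ by

$$C\sum_{j\ge\max(1,|y|/(3K))}e^{-4Kj}(\lambda j^2+h)\le Ce^{-|y|}(\lambda+h).\qquad\square$$

## 4. The conditional expansion

Put

$$A_1=U_{k:n},\qquad A_2=U_{m:n},\qquad \zeta_j=\sqrt n(A_j-\nu_j),\qquad R=1+|\zeta_1|+|\zeta_2|.$$

Hoeffding's inequality gives $P(R>z)\le Ce^{-cz^2}$. Thus $E_n=\{R\le\log n\}$ has probability $1-O(n^{-2})$. Define

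$$\delta_j=\Delta_j(\zeta_j/\sqrt n),\qquad \pi_j=\sqrt n\,\Psi_j(\zeta_j/\sqrt n),\qquad \eta=n^{-1/2}+|\delta_1|+|\delta_2|,$$

$$\ell=\ell(\zeta)=(\xi_2-\mu)\zeta_2-(\xi_1-\mu)\zeta_1,\qquad v^2=p\operatorname{Var}Y.$$

By monotonicity, $0\le\pi_j\le R|\delta_j|$. On $E_n$ we have $Q(A_j)=\xi_j+\delta_j$, and $\eta\to0$ uniformly.

We write $O_*(u)$ for a quantity bounded by $CR^Cu$. The letter $\mathcal P$ denotes a polynomial, which may change from line to line. Its coefficients depend only on $\alpha,\beta$ and

$$\mathbf m=(\xi_1,\xi_2,EY,EY^2,EY^3),$$

and are continuous in $\mathbf m$ wherever $\operatorname{Var}Y>0$. In case (d), condition (2) bounds $\operatorname{Var}Y$ from below, and $\eta\le CR/\sqrt n$. All constants below are then uniform, as Theorem 5 claims.

Let $\mathcal G$ be generated by the $U_{i:n}$ with $i\le k$ or $i\ge m$, and let $r=m-k-1=pn+O(1)$. Given $\mathcal G$, the $r$ middle observations, taken in random order, are i.i.d. variables $Y_i$. Each is distributed as $Q(U)$ with $U$ uniform on $(A_1,A_2)$. Put

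$$m_a=E(Y_1^a\mid\mathcal G),\qquad \mathbf V_i=(Y_i^a-m_a)_{a=1,2,3}.$$

Define $\mathbf Z=(Z_1,Z_2,Z_3)$ and $N$ as in Lemma 6. On $E_n$ the $Y_i$ are bounded, and their conditional law is within $CR/\sqrt n$ of the law of $Y$ in total variation.

**Proposition 7.** Let $\varepsilon_n$ be as in Theorem 5. There is a polynomial $\mathcal P$ such that

$$K_n(x)=\Phi_v(x-\ell)+\phi_v(x-\ell)\big\{\pi_1-\pi_2-x(\rho_1\delta_1-\rho_2\delta_2)+n^{-1/2}\mathcal P(x,\zeta)\big\}$$

has the following property. Let $b\in[0,\log^4n]$ be $\mathcal G$-measurable, and let $|\Lambda|\le bN^2/n$. Then on $E_n$

$$\sup_x|P(t_n+\Lambda\le x\mid\mathcal G)-K_n(x)|=O_*\big(\eta^2+(1+b)\varepsilon_n\big).$$

*Proof.* We work on $E_n$. For $|x|\ge\log^2n$, $K_n(x)$ is within $O(1/n)$ of $1\{x>0\}$. By monotonicity of distribution functions, it suffices to treat $|x|\le\log^2n$.

**Step 1: numerator and denominator.** Between $\nu_j$ and $A_j$ we have $|Q-\xi_j|\le|\delta_j|$. Therefore

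$$m_a=EY^a+\frac{(\xi_2^a-EY^a)\zeta_2-(\xi_1^a-EY^a)\zeta_1}{p\sqrt n}+O_*(\eta^2). \tag{5}$$

For $a=1$ we also have the exact identity

$$\sqrt n\,(m_1-\mu)=\frac{\ell+\pi_2-\pi_1}{p+n^{-1/2}(\zeta_2-\zeta_1)}.$$

Let $D=p\sqrt n(T_n-\mu)$. Then $D=D_0+c_nZ_1$, where $c_n=p\sqrt{nr}/(r+2)=\sqrt p+O(1/n)$ and

$$\begin{aligned}D_0&=\frac{p\sqrt n}{r+2}\{r(m_1-\mu)+Q(A_1)+Q(A_2)-2\mu\}\\&=\ell+\pi_2-\pi_1+n^{-1/2}\{\xi_1+\xi_2-2\mu-(\zeta_2-\zeta_1)\ell/p\}+O_*(\eta^2).\end{aligned} \tag{6}$$

The exact identity also gives $|D_0|\le CR$.

For $a=1,2$ put $\bar w_a=n^{-1}\{kQ(A_1)^a+rm_a+(n-m+1)Q(A_2)^a\}$, and let $S_0^2=\bar w_2-\bar w_1^2$. Then $\bar w_1=O_*(\eta)$, and $S_0\to1$ uniformly. Since $\rho_1=-\alpha\xi_1$ and $\rho_2=(1-\beta)\xi_2$, (5) gives

$$S_0=1-\rho_1\delta_1+\rho_2\delta_2+n^{-1/2}\mathcal P(\zeta)+O_*(\eta^2). \tag{7}$$

Directly from the definition of $S_n$,

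$$S_n^2=S_0^2+\frac{\sqrt r}{n}(Z_2-2\bar w_1Z_1)-\frac r{n^2}Z_1^2 .$$

Use $N\le C\sqrt n$ and the identity $S_n-S_0=\{S_n^2-S_0^2-(S_n-S_0)^2\}/(2S_0)$ to get

$$S_n=S_0+\frac{\sqrt r}{2nS_0}(Z_2-2\bar w_1Z_1)+O(N^2/n). \tag{8}$$

Also $c\le S_n\le C$, because the bounded Winsorized sample has fixed positive proportions of its points at $Q(A_1)$ and at $Q(A_2)$. Hence

$$\{t_n+\Lambda\le x\}=\{Z+\Lambda'\le y\},\qquad y=xS_0-D_0,\qquad |\Lambda'|\le C(|x|+b)N^2/n.$$

Here $Z$ is the normalized sum of $r$ conditionally independent copies of the centred variable

$$V=c_nY_1-\frac{x\sqrt r}{2nS_0}(Y_1^2-2\bar w_1Y_1)-\text{const}.$$

Its conditional variance $v_x^2$ tends to $v^2$ uniformly. By (5), this variance and the third moment $\kappa_x$ satisfy

$$\begin{aligned}v_x^2&=v^2+n^{-1/2}\mathcal P(x,\zeta)+(1+x^2)O_*(\eta^2),\\ \kappa_x&=p^{3/2}E(Y-\mu)^3+(1+|x|)O_*(\eta).\end{aligned} \tag{9}$$

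**Step 2: condition (3).** We verify (3) with a value of $B$ for which $1/(B\sqrt r)\le C(1+|x|)\varepsilon_n$.

In case (a), take $B=t_0$. In cases (b) and (c), use

$$|E(e^{itV}\mid\mathcal G)|\le|Ee^{itc_nY}|+Cn^{-1/2}(\log n+|tx|).$$

In case (b), this gives (3) for each fixed $B$ and large $n$, hence for some sequence $B_n\to\infty$. In case (c), $|Ee^{itY}|$ is bounded away from $1$ outside each neighbourhood of $0$, so $B=c\sqrt n/(1+|x|)$ works.

In case (d), take $B=\min(n^{s/2},\sqrt r)$. Suppose (2) holds for $j=1$; for $j=2$, replace $\alpha+u$ below by $\beta-u$. If $n^{-1/3}\le u\le h_0$, then $\alpha+u\in(A_1,A_2)$. The value of $V$ at $Y_1=Q(\alpha+u)$ is

$$V(u)=\text{const}+c_nq_1u+O(u^{1+s}). \tag{10}$$

Indeed, the term involving $x$ contributes a constant plus $O(un^{-1/2}\log^2n)$.

Put $h=(c_1/|t|)^{1/(1+s)}$. Choose $c_1$ so small that the remainder in (10) changes $tV(u)$ by at most $1/4$ on $[h,2h]$. Then choose $t_1$ so large that $|t|\ge t_1$ implies $2h\le h_0$ and $|t|c_nq_1h\ge8$. For $t_1\le|t|\le B$ we have $h\ge cn^{-1/4}$, and the average of $e^{itV(u)}$ over $[h,2h]$ has modulus at most $1/2$. Thus

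$$|E(e^{itV}\mid\mathcal G)|\le1-h/2\le1-r^{-1/3}.$$

For $t_0<|t|\le t_1$, take instead a small constant $h$. By (10), $ch\le V(u')-V(u)\le1/t_1$ whenever $u\in[h,2h]$ and $u'\in[3h,4h]$. With $\tilde V$ a conditionally independent copy of $V$,

$$1-|E(e^{itV}\mid\mathcal G)|^2=E\big(1-\cos t(V-\tilde V)\mid\mathcal G\big)\ge c.$$

This proves (3).

**Step 3: Taylor expansion.** Lemma 6 now gives

$$P(t_n+\Lambda\le x\mid\mathcal G)=\Phi_{v_x}(y)-\frac{\kappa_x}{6\sqrt r}\Phi_{v_x}'''(y)+O\big(e^{-|y|}(1+|x|+b)\varepsilon_n\big).$$

Every $y'$ between $x-\ell$ and $y$ satisfies $|y'|\ge|x|/2-CR$. Hence, for each fixed $a$,

$$(1+|x|)^ae^{-|y'|}=O_*(1). \tag{11}$$

In particular, the error term above is $O_*((1+b)\varepsilon_n)$. By (6) and (7),

$$y-(x-\ell)=\pi_1-\pi_2-x(\rho_1\delta_1-\rho_2\delta_2)+n^{-1/2}\mathcal P(x,\zeta)+(1+|x|)O_*(\eta^2).$$

Expand $\Phi_{v_x}(y)$ to first order in $(y,v_x^2)$ about $(x-\ell,v^2)$. Both increments are $(1+x^2)O_*(\eta)$. Each derivative is a polynomial times a normal density, so it is $O(e^{-|y'|})$ along the segment. By (11), the remainder is $O_*(\eta^2)$.

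In the term containing $\kappa_x$, replace $(y,v_x,\kappa_x,r)$ by $(x-\ell,\,v,\,p^{3/2}E(Y-\mu)^3,\,pn)$. By (9) and (11), this costs $O_*(n^{-1/2}\eta)=O_*(\eta^2)$. The terms that remain have the form $K_n(x)$. $\square$

## 5. Proofs of Theorems 5 and 1

**Proof of Theorem 5.** We integrate Proposition 7 with $\Lambda=0$.

*The density of $\zeta$.* The density of $(A_1,A_2)$ is proportional to $a_1^{k-1}(a_2-a_1)^r(1-a_2)^{n-m}$. Put

$$(p_1,p_2,p_3)=(\alpha,p,1-\beta),\qquad (u_1,u_2,u_3)=\Big(\frac{\zeta_1}\alpha,\ \frac{\zeta_2-\zeta_1}p,\ \frac{-\zeta_2}{1-\beta}\Big).$$

The three exponents are $np_1-\theta_1$, $\ np_2+\theta_1-\theta_2-2$ and $np_3+\theta_2$. Also $\sum p_iu_i=0$. Expanding logarithms shows that, on $\{R\le\log n\}$, the density of $\zeta$ is

$$g(\zeta)\{1+n^{-1/2}(g_0+g_1)+O(R^6/n)\}, \tag{12}$$

where

$$g_0=\tfrac13\textstyle\sum p_iu_i^3-2u_2,\qquad g_1=-\theta_1u_1+(\theta_1-\theta_2)u_2+\theta_2u_3 .$$

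Here $g\propto\exp(-\frac12\sum p_iu_i^2)$ is the centred normal density with covariances $\min(\nu_i,\nu_j)-\nu_i\nu_j$. The normalizing constant in (12) is correct because $g_0+g_1$ is odd and $P(E_n^c)=O(n^{-2})$.

By (12), $E[R^C\eta^2;E_n]\le C'(n^{-1}+\Omega_n)$. This controls the error in Proposition 7. It also controls the product of the correction terms in $K_n$ and in (12). Since $K_n=O_*(1)$, the remaining Gaussian integrals may be extended to $\mathbb R^2$ at cost $O(1/n)$.

*The Gaussian integrals.* Let $\zeta^\circ$ have density $g$ and be independent of $G$. Put $Z^\circ=\ell(\zeta^\circ)+vG$.

The vector $I=(\nu_j-1\{U_1\le\nu_j\})_{j=1,2}$ has the same covariances as $\zeta^\circ$. Moreover, $\ell(I)=E(W_1\mid I)$ and $v^2=E\operatorname{Var}(W_1\mid I)$. Hence $Z^\circ$ is standard normal and $\operatorname{Cov}(\zeta_j^\circ,Z^\circ)=\rho_j$. Given $Z^\circ=x$, the variable $\zeta_j^\circ$ is therefore distributed as $\rho_jx+\tau_jG$.

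For $f$ of polynomial growth,

$$\int f\,\phi_v(x-\ell)\,g=\phi(x)E[f(\zeta^\circ)\mid Z^\circ=x],$$

$$\int f\,\Phi_v(x-\ell)\,g=\int_{-\infty}^xE[f(\zeta^\circ)\mid Z^\circ=u]\,\phi(u)\,du.$$

These formulas evaluate each term.

- The leading term gives $\Phi(x)$.
- We have $\pi_j=n^{-1/2}\psi_{j,n}(\zeta_j)$ and, almost everywhere, $\delta_j=n^{-1/2}\psi_{j,n}'(\zeta_j)$. These terms give $n^{-1/2}\phi(x)J[\psi_n](x)$.
- We have $\rho_2-\rho_1=-p\mu$. So, given $Z^\circ=u$, the vector $(u_1,u_2,u_3)$ has mean $-(\xi_1,\mu,\xi_2)u$, and $g_1$ has mean $e_nu$. This term gives $-n^{-1/2}e_n\phi(x)$.
- The conditional mean of $g_0$ is an odd polynomial. So $g_0$, like the polynomial in $K_n$, gives a term $n^{-1/2}\phi(x)\mathcal P(x)$.

Thus, uniformly in $x$,

$$F_n(x)=\Phi(x)+n^{-1/2}\phi(x)\{\mathcal P(x)+J[\psi_n](x)-e_n\}+O(\Omega_n+\varepsilon_n). \tag{13}$$

*Identification of $\mathcal P$.* Suppose first that $Q$ is constant near $\alpha$ and near $\beta$, and that $Y$ has a nonzero absolutely continuous component. Then $\Omega_n$ is exponentially small and $J[\psi_n](x)\to0$. On $E_n$, the Winsorized sample is $(W_i)$, and

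$$\sum_{i=k}^m(X_{i:n}-\mu)=\sum_{i=1}^nW_i+e_n .$$

By Hoeffding's inequality, outside an event of probability $O(n^{-2})$,

$$t_n=t_n^W+e_n/\sqrt n+O(n^{-1}\log n),$$

where $t_n^W$ is Student's statistic of the $W_i$.

Hall [6] proved that, for a centred nonsingular law with finite third moment, Student's statistic has distribution function

$$\Phi(x)+\frac{\gamma}{6\sqrt n}(2x^2+1)\phi(x)+o(n^{-1/2}),$$

uniformly in $x$. Comparing with (13) in case (b) gives $\mathcal P(x)=\gamma(2x^2+1)/6$ for such $Q$.

For general $Q$, define $Q_h=\xi_1$ on $(0,\alpha+h]$ and $Q_h=\xi_2$ on $(\beta-h,1)$. In between, let

$$Q_h(u)=(1-h)Q(u)+h\{\xi_1+(\xi_2-\xi_1)(u-\alpha)/p\}.$$

This is of the type just treated. After normalization, its vector $\mathbf m$ converges to that of $Q$ as $h\to0$. Both $\mathcal P$ and $\gamma$ are continuous in $\mathbf m$, so the identity holds for $Q$. $\square$

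**Proof of Theorem 1.** (a) On $\mathcal F(s,L)$ we have $\omega(h)\le2Lh$, so $\Omega_n=O(1/n)$. Also

$$|\psi_{j,n}'(z)-q_jz|\le Cn^{-s/2}|z|^{1+s}\quad\text{for almost all }z.$$

For $\psi_j(z)=q_jz^2/2$, this gives $\|\phi\,(J[\psi_n]-J[\psi])\|\le Cn^{-s/2}$. The function $J[\psi]$ equals the two middle terms of (1). Now apply Theorem 5(d).

(b) Take $Q(0)=0$ and $Q'(u)=1+\min\{a(u-\alpha)_+^s,1\}$. For large $a$, this $Q$ is linear on $[\beta-h_0,\beta+h_0]$, and $1\le Q'\le2$ everywhere. Theorem 5(d) with $j=2$ gives $\|F_n-H_n^*\|\le C_0n^{-(1+s)/2}$, where $C_0$ does not depend on $a$. For fixed $a$, dominated convergence gives

$$n^{(1+s)/2}\{H_n^*(0)-H_n(0)\}\longrightarrow\frac{a\,\phi(0)\,\tau_1^{2+s}\,EG_+^{2+s}}{\sigma(1+s)(2+s)}.$$

As $a\to\infty$, both $\sigma$ and $\tau_1$ have finite positive limits. So the right side exceeds $C_0$ for large $a$. $\square$

## 6. Proof of Theorem 2

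We use the following continuity property of Gaussian convolution. If pairs of functions converge pointwise and are bounded by $C(1+z^2)$, then the corresponding functions $\phi J$ converge uniformly. Indeed, $J$ converges locally uniformly by dominated convergence, and is bounded by $C(1+|x|^3)$.

**Sufficiency.** If $\omega(h)=O(h)$, then $\Omega_n=O(1/n)$ and $|\psi_{j,n}(z)|\le Cz^2$. So (i) follows from Theorem 5(a).

If $\Delta_j$ has one-sided derivatives $q_j^\pm$ at $0$, then $\psi_{j,n}(z)\to\psi_j(z)=q_j^\pm z^2/2$ for $\pm z\ge0$. Theorem 5(b) gives (E) with $P=\gamma(2x^2+1)/6+J_1-J_2$, where

$$J_j(x)=\frac{q_j^-}2(\tau_j^2-\rho_j^2x^2)+\frac{q_j^+-q_j^-}2\Big\{(\tau_j^2-\rho_j^2x^2)\,\Phi\Big(\frac{\rho_jx}{\tau_j}\Big)-\rho_j\tau_jx\,\phi\Big(\frac{\rho_jx}{\tau_j}\Big)\Big\}.$$

This proves (ii) and (iii).

**Property (E) forces $Y$ to be nonlattice.** Suppose $Y$ is lattice. Being bounded, it takes finitely many values. By (A), $Q=\xi_1$ just to the right of $\alpha$, and $Q=\xi_2$ just to the left of $\beta$.

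The event $E'=\{0<\zeta_1<1,\ -1<\zeta_2<0\}$ has probability bounded away from zero. On it, $\delta_j=\pi_j=0$. Proposition 7 in case (a) gives, for a large constant $a$,

$$P(E',\ |t_n|\le a/\sqrt n)\ge c/\sqrt n.$$

On $E'$, the numerator $D$ lies in a nonrandom arithmetic progression with step at least $c/\sqrt n$. By (7), (8) and Hoeffding's inequality, $S_n=1+O(n^{-1/2}\log n)$ on $E'$, outside an event of probability $O(n^{-2})$. When also $|t_n|\le a/\sqrt n$, only boundedly many values of $D$ are possible, and $t_n=D+O(n^{-1}\log n)$.

So some interval near $0$ of length $O(n^{-1}\log n)$ has $F_n$-mass at least $c/\sqrt n$. This contradicts (E), because $P$ is continuous.

The remaining argument rescales $Q$ around the two quantiles, in the spirit of converse Fatou theorems [11]. For $t>0$ write $\psi^{(t)}(z)=t^{-1}\psi(\sqrt t\,z)$. Note that $\psi_{n'}=\psi_n^{(n/n')}$. Also put $\bar\psi(y)=\psi_1(\rho_1y)-\psi_2(\rho_2y)$.

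**Lemma 8.** Let $\psi_1,\psi_2$ be continuous, with $\psi_j(0)=0$ and $|\psi_j(z)|\le C(1+z^2)$. Suppose $J[\psi^{(t)}]=0$ for every $t>0$. Then $\bar\psi$ is linear. If $F$ is not balanced, then $\psi_1$ and $\psi_2$ are both linear.

*Proof.* Put $u_j(y,t)=E\psi_j(\rho_jy+\tau_j\sqrt t\,G)$ and $u=u_1-u_2$. These functions are smooth for $t>0$, and

$$\partial_tu_j=\frac{\tau_j^2}{2\rho_j^2}\,\partial_y^2u_j .$$

The hypothesis says that $u=y\,\partial_yu$, so $u(y,t)=c(t)y$. Letting $t\to0$ shows that $\bar\psi$ is linear.

It also follows that $\partial_y^2u_1=\partial_y^2u_2$, and hence

$$c'(t)y=\frac12\Big(\frac{\tau_1^2}{\rho_1^2}-\frac{\tau_2^2}{\rho_2^2}\Big)\partial_y^2u_j .$$

If $F$ is not balanced, $\partial_y^2u_j$ is therefore a multiple of $y$. Quadratic growth forces this multiple to be zero. So $u_j(\cdot,t)$ is affine, and we let $t\to0$. $\square$

**Converse of (i).** Let $F$ be unbalanced and satisfy (BE). By monotonicity of $\omega$, it suffices to show that $a_n=\sqrt n\,\omega(n^{-1/2})$ is bounded.

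Suppose not, and restrict $n$ to the indices with $a_n=\max_{i\le n}a_i$. Along these indices $a_n\to\infty$, and

$$\omega(z/\sqrt n)\le2(1+z)a_n/\sqrt n\qquad(z\ge0). \tag{14}$$

For $z\le1$ this is monotonicity. For $1\le z\le\sqrt n$, compare with $i=\lfloor n/z^2\rfloor$. For larger $z$, use that $\omega$ is constant on $[1,\infty)$.

By (14) and the Arzelà–Ascoli theorem, a subsequence of $\psi_n/a_n$ converges locally uniformly to a pair $\psi$. It satisfies $\psi_j(0)=0$ and $0\le\psi_j(z)\le C(1+z^2)$. Monotonicity of $\Delta_j$ gives $\max_{j,\pm}\psi_{j,n}(\pm2)\ge a_n$, so $\psi\neq0$.

Fix $t>0$ and put $n'=\lfloor n/t\rfloor$. Then $\psi_{n'}/a_n\to\psi^{(t)}$. By (14) and (A),

$$\sqrt{n'}\,\Omega_{n'}\le C_ta_n\,\omega(n^{-1/2})=o(a_n).$$

Theorem 5(a) and (BE) now give $\|\phi J[\psi_{n'}]\|=o(a_n)$. Hence $J[\psi^{(t)}]=0$ for every $t$. By Lemma 8, each $\psi_j$ is linear. Being nonnegative, it vanishes. This is a contradiction.

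**Converse of (ii).** Let $F$ be unbalanced and satisfy (E). Applying (E) at one large $n$ shows that $\phi P$ is bounded. So (BE) holds, and therefore $\omega(h)=O(h)$.

Thus $(\psi_n)$ is precompact for locally uniform convergence, and every limit point satisfies $|\psi_j(z)|\le Cz^2$. Since $Y$ is nonlattice, Theorem 5(b) shows that every limit point has

$$J[\psi]=P-\gamma(2x^2+1)/6 .$$

If $\psi$ is a limit point, so is $\psi^{(t)}$, along the indices $\lfloor n/t\rfloor$.

Lemma 8 therefore applies to the difference of any two limit points. That difference is linear and $O(z^2)$, hence zero. So $\psi_n\to\psi$, and $\psi^{(t)}=\psi$ for all $t$. This means that $\psi_j(z)=q_j^\pm z^2/2$ for $\pm z\ge0$, with some constants $q_j^\pm$.

The number $\sqrt n\,\Delta_j(\pm n^{-1/2})$ is a subgradient of the convex function $\psi_{j,n}$ at $\pm1$. It therefore converges to $\psi_j'(\pm1)=\pm q_j^\pm$. By monotonicity, $\Delta_j(h)/h\to q_j^\pm$ as $h\to0^\pm$.

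**Converse of (iii).** For this limit $\psi$ we have $J'=-xM''$, where

$$M''(x)=\sum_{j=1}^2(-1)^{j-1}\rho_j^2\{q_j^-+(q_j^+-q_j^-)\Phi(\rho_jx/\tau_j)\}.$$

If $J$ is a polynomial, then $M''$ is a bounded polynomial, hence constant. Differentiate once more. The functions $\phi(\rho_jx/\tau_j)$, $j=1,2$, are linearly independent, so $q_j^+=q_j^-$ for both $j$. This completes (iv).

**Proof of (v).** Let $a$ be the common value of $\tau_j/\rho_j$. Then $M[\psi](x)=E\bar\psi(x+aG)$ depends only on $\bar\psi$.

Assume (E). Repeat the limit-point argument, using the first conclusion of Lemma 8. It shows that $\bar\psi_n$ converges locally uniformly to a function equal to $c^\pm y^2$ for $\pm y\ge0$. This convergence is equivalent to the existence of the limits in (v), with values $c^\pm$. Conversely, if $Y$ is nonlattice, this convergence and Theorem 5(b) give (E).

Finally, $M''(x)=2c^-+2(c^+-c^-)\Phi(x/a)$. So $J$ is a polynomial exactly when $c^+=c^-$. $\square$

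## 7. Proofs of Theorems 3 and 4

All bounds in this section are uniform over $\mathcal F(s,L)$. Let

$$\vartheta=(\xi_1,\xi_2,\mu,EW_1,EW_1^2,EW_1^3),$$

and let $\hat\vartheta$ be its plug-in estimator. Regard (1) as a function $P_n(x;\vartheta,q)$ of $\vartheta$ and the unnormalized slopes $Q'(\nu_j)$, which equal $q_j$ in our normalization. Then $\hat P_n(x)=P_n(x;\hat\vartheta,\tilde q)$, where $\tilde q_j=S_n\hat q_j$ is $\mathcal G$-measurable.

The function $P_n$ is affine in the slopes. Its coefficients are Lipschitz in $\vartheta$ on bounded sets where the variance is bounded below. On $E_n$ we have $S_n\ge c$, and both $\delta_j$ and $m_a-EY^a$ are $O(R/\sqrt n)$. Hence

$$|\hat\vartheta-\vartheta|\le C(R+N)/\sqrt n\quad\text{on }E_n. \tag{15}$$

Put

$$\chi_1=\frac nl(A_1-U_{k-l:n}),\qquad \chi_2=\frac nl(U_{m+l:n}-A_2),$$

$$R_*=1+\frac nl\big(|U_{k-l:n}-\alpha|+|A_1-\alpha|+|A_2-\beta|+|U_{m+l:n}-\beta|\big).$$

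In both theorems $\sqrt n\le l\le 2n^{2/3}$, so Hoeffding's inequality gives $P(R_*>u)\le Ce^{-cu^2}$. On $E_n^*=\{2R_*\le\log n\}$, condition (2) gives

$$|\tilde q_j-q_j\chi_j|\le CR_*^2(l/n)^s,\qquad 0\le\chi_j\le R_*. \tag{16}$$

**Proof of Theorem 3(a).** The variable $l\chi_j/n$ has the Beta$(l,n+1-l)$ law, so $\chi_j=1+O_P(l^{-1/2})$. By (15) and (16), the coefficients of the quadratic $\hat P_n-P_n$ are

$$O_P\big(l^{-1/2}+(l/n)^s\big)=O_P(n^{-s/d}).$$

Since $d\ge2$, Theorem 1(a) completes the proof.

**Proof of Theorem 3(b).** We use Le Cam's two-point method. Let $b$ be smooth, even and supported in $(-1,1)$, with $b(0)=1$ and $\int b=0$. Let $b_1$ and $b_2$ be smooth probability densities supported in $(0,\alpha/2)$ and $((1+\beta)/2,1)$ respectively. Put $h=an^{-1/d}$, where $a$ is a large constant. On $[0,1]$ define

$$f_0(x)=1+h^sb\Big(\frac{x-\alpha}h\Big),\qquad f_1=\begin{cases}1,&s>1/2,\\ f_0+h(b_1-b_2),&s\le1/2.\end{cases}$$

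For large $n$, both are densities with values in $[1/2,2]$, and their $s$-Hölder constants are bounded independently of $a$. So both laws lie in $\mathcal F(s,L_0)$, with $L_0$ independent of $a$.

The integral $\int(f_1-f_0)^2/f_0$ is $O(h^{2s+1})$ if $s>1/2$, and $O(h^2)$ otherwise. In both cases it is $O(1/n)$. Hence the Kullback–Leibler divergence between the two laws of the sample is at most a constant $C_a$.

Under $f_0$, the quantiles are $\alpha$ and $\beta$, and the density there equals $1+h^s$ and $1$. Under $f_1$, the quantiles are $\alpha,\beta$ if $s>1/2$, and $\alpha-h,\beta-h$ if $s\le1/2$. In both cases $f_1=1$ at both quantiles.

The two vectors $\vartheta$ differ by $O(h^{1+s})$ if $s>1/2$, and by $O(h)$ otherwise. In both cases this is $o(h^s)$. By (1), the two values of $P_n(0)$ differ by at least $ch^s$. By Theorem 1(a), the two values of $F_n(0)$ differ by at least

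$$n^{-1/2}\big(ca^sn^{-s/d}-Cn^{-s/2}\big)\ge2n^{-1/2-s/d},$$

once $a$ is large enough.

Any test between two laws with divergence at most $C_a$ has error probabilities summing to at least $\frac12e^{-C_a}$ [15, Chapter 2]. Apply this to the test that selects the value of $F_n(0)$ nearer to $\hat F(0)$. $\square$

**Proof of Theorem 4.** Now $R\le2R_*$, so $E_n^*\subset E_n$. Define

$$x_0=z-\frac{P_n(z)}{\sqrt n},\qquad \tilde x=z-\frac{P_n(z;\vartheta,\tilde q)}{\sqrt n},\qquad \hat x=z-\frac{\hat P_n(z)}{\sqrt n}.$$

Up to $O(n^{-2})$, the probability in the theorem is $P(t_n\le\hat x)$.

On $E_n^*$, (15) and (16) give $|\hat x-\tilde x|\le CR_*^3N^2/n$. Apply Proposition 7, case (d), with $\Lambda=\tilde x-\hat x$, at the $\mathcal G$-measurable point $\tilde x$. On $E_n^*$ this gives

$$P(t_n\le\hat x\mid\mathcal G)=K_n(\tilde x)+O(R_*^Cn^{-(1+s)/2}).$$

By (16), there are bounded nonrandom numbers $d_1,d_2$ with

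$$\tilde x-x_0=n^{-1/2}\sum_jd_j(\chi_j-1)+O(R_*^2n^{-(1+s)/2}).$$

The second summand of $K_n$ has $x$-derivative $O_*(n^{-1/2})$. Hence

$$K_n(\tilde x)=K_n(x_0)+n^{-1/2}\phi_v(x_0-\ell)\sum_jd_j(\chi_j-1)+O(R_*^Cn^{-(1+s)/2}). \tag{17}$$

Given $(A_1,A_2)$, the lower and upper points are uniform on $(0,A_1)$ and $(A_2,1)$. Therefore

$$E(\chi_1\mid A_1,A_2)=\frac{nA_1}k,\qquad E(\chi_2\mid A_1,A_2)=\frac{n(1-A_2)}{n-m+1}.$$

Both equal $1+O(R/\sqrt n)$. Since $\ell$ is a function of $(A_1,A_2)$, the middle term of (17) has expectation $O(1/n)$. All moments of $R_*$ are bounded, and the complement of $E_n^*$ contributes $O(1/n)$.

Take expectations in (17), and apply Proposition 7 once more with $\Lambda=0$. This gives

$$P(t_n\le\hat x)=F_n(x_0)+O(n^{-(1+s)/2}).$$

By Theorem 1(a), $F_n(x_0)=H_n(x_0)+O(n^{-(1+s)/2})$. By Taylor's formula, $H_n(x_0)=\Phi(z)+O(1/n)$. $\square$
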